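\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Ld}{L^2_\diamond(\partial\Omega)}
\newcommand{\Sc}{\mathscr{S}}

\begin{document}

\title[The linearized forward map of EIT in rough settings]{Hilbert--Schmidt and Schatten continuity of the linearized forward map of electrical impedance tomography for rough conductivities and domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

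\begin{abstract}
The linearized forward map of electrical impedance tomography is known to be continuous from $L^2$ to the Hilbert--Schmidt operators for a constant background conductivity in a simply-connected planar $C^{1,\alpha}$ domain. We characterize this property for arbitrary measurable, uniformly elliptic backgrounds in planar chord-arc domains: it holds as soon as the integral defining the map converges for all $L^2$ perturbations. This is the case for every background of vanishing mean oscillation. In $C^1$ domains it is also the case for every background of contrast less than four, and the number four is optimal. For Lipschitz domains in $\R^d$ and backgrounds of vanishing mean oscillation, we prove continuity from $L^d$ to the Schatten class of order $d$, and from an optimally weighted $L^2$ space to the Hilbert--Schmidt operators.
\end{abstract}

\maketitle

{\narrower\noindent Keywords: electrical impedance tomography, linearization, Hilbert--Schmidt operators, Schatten classes, reverse H\"older inequality, quasiconformal maps.\par}
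\smallskip
{\narrower\noindent 2020 Mathematics Subject Classification: 35R30, 35B65, 47B10, 30C62.\par}

\section{Introduction}

In \emph{electrical impedance tomography} (EIT), currents are fed through the boundary of a body $\Omega$, and the resulting boundary voltages are used to estimate the coefficient $\gamma$ in
\[
-\nabla\cdot(\gamma\nabla u)=0 \qquad\text{in }\Omega.
\]
Ideal measurements determine the \emph{Neumann-to-Dirichlet} (ND) operator $\Lambda(\gamma)$; see \cite{Borcea} for a survey.

Many reconstruction methods replace $\Lambda$ by its Fr\'echet derivative $F$ at a background conductivity and then solve a least squares problem. The continuum counterparts of the Euclidean norms in such a problem are the $L^2$ norm of the perturbation and the Hilbert--Schmidt norm of the data. One therefore needs to know whether $F$ is continuous between these norms. The question also arises for bodies with corners or holes, in three dimensions, and for nonconstant backgrounds, which appear from the second step of any iterative method onwards.

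Our main result answers the question in the plane without any regularity assumption on the background: $F$ is continuous from $L^2(\Omega)$ to the Hilbert--Schmidt operators if and only if square-integrable currents generate fields in $L^4(\Omega)$. We verify this criterion for two large classes of backgrounds and find the exact contrast at which it can fail. We also prove sharp Schatten class estimates in all dimensions.

The closest earlier result is due to Bisch, Hirvensalo and Hyv\"onen \cite{BHH}, who proved the Hilbert--Schmidt continuity for constant backgrounds in simply-connected planar $C^{1,\alpha}$ domains. Their theorem provides the setting for the recent stability estimates in \cite{GH26}. Continuity in the weaker operator norm had been shown by Garde and Hyv\"onen \cite{GH22} for $L^2$ perturbations in the plane, and by Garde and Hirvensalo \cite[Proposition~A.1]{GH3D} for $L^d$ perturbations of the unit conductivity in smooth domains of $\R^d$.

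The case $\gamma=1$ in the unit disk $D$ is well understood. There $F\eta$ consists of two Toeplitz-type forms on the Hardy space, to which Luecking's trace ideal criteria \cite{Luecking} apply. Its squared Hilbert--Schmidt norm is $2\pi^{-2}\sum_{m,n\ge0}|\int_D\eta z^m\bar z^n|^2$, so Lionheart's computation of the norm of this moment map \cite{Lionheart} gives $\|F\|=\sqrt2$. These arguments and that of \cite{BHH} depend on explicit solutions, for which we substitute a multiscale decomposition based on local energy estimates.

Section~\ref{sec:setting} states the results. Sections~\ref{sec:local} and \ref{sec:schatten} derive Schatten estimates from a reverse H\"older condition, and Section~\ref{sec:converse} shows that this condition is necessary in the plane. The condition is verified for Lipschitz domains in Section~\ref{sec:lipschitz} and for chord-arc domains in Section~\ref{sec:chordarc}.

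\subsection{On the notation}
We write $\mathscr L$ for bounded operators and $\Sc_p$ for the compact operators with singular values in $\ell^p$, so that $\Sc_2=\mathscr L_{\rm HS}$ is the Hilbert--Schmidt class. The distance to $\partial\Omega$ is $\delta$, the surface measure on $\partial\Omega$ is $\sigma$, and $\|\cdot\|_{s,U}$ is the norm of $L^s(\Omega\cap U)$. If $B=B(x,r)$ is an open ball, then $tB=B(x,tr)$. The conjugate exponent of $p$ is $p'$, and throughout
\[
q=\frac{2d}{d-1},\qquad\text{so that}\qquad \frac12-\frac1q=\frac1{2d}.
\]
The positive constants $c$ and $C$, and those implicit in $\approx$, may depend on $\Omega$, $\gamma$ and the exponents.

\section{Problem setting and main results}\label{sec:setting}

A \emph{chord-arc domain} is a bounded planar domain whose boundary consists of finitely many disjoint bi-Lipschitz images of a circle. Every bounded planar Lipschitz domain is one. In what follows, $\Omega$ is either a chord-arc domain or a bounded Lipschitz domain in $\R^d$, $d\ge2$.

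A \emph{conductivity} is a measurable field $\gamma$ of real symmetric matrices such that $aI\le\gamma\le bI$ almost everywhere for some $a,b>0$. The smallest possible $b/a$ is its \emph{contrast}. We write $\gamma\in\mathrm{VMO}$ if $\gamma$ is the restriction of a conductivity on $\R^d$ whose mean oscillation over balls tends to zero with the radius, uniformly in the center. This includes all conductivities that are continuous on $\overline\Omega$.

Let $\langle\,\cdot\,,\,\cdot\,\rangle$ be the inner product of $L^2(\partial\Omega)$ and $\Ld$ the orthogonal complement of the constants. For $f\in\Ld$, let $u_f\in H^1(\Omega)$ be the unique function with mean-free trace such that
\begin{equation}\label{eq:weak}
\int_\Omega\gamma\nabla u_f\cdot\overline{\nabla\phi}\,\di x=\langle f,\phi\rangle\qquad\forall\phi\in H^1(\Omega).
\end{equation}
The ND operator is $\Lambda(\gamma)f=u_f|_{\partial\Omega}$. Its derivative at $\gamma$ in the direction $\eta I$, where $\eta\in L^\infty(\Omega)$, is given by
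\begin{equation}\label{eq:F}
\langle(F\eta)f,g\rangle=-\int_\Omega\eta\,\nabla u_f\cdot\overline{\nabla u_g}\,\di x,\qquad f,g\in\Ld.
\end{equation}
For unbounded $\eta$ we take \eqref{eq:F} as the definition. Continuity of $F$ on a function space is understood to include the absolute convergence of this integral.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be a chord-arc domain and $\gamma$ any conductivity. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $F:L^2(\Omega)\to\mathscr L_{\rm HS}(\Ld)$ is continuous.
\item $F:L^2(\Omega)\to\mathscr L(\Ld)$ is continuous.
\item $\nabla u_f\in L^4(\Omega)$ for every $f\in\Ld$.
\end{enumerate}
\end{theorem}

Condition (iii) says precisely that the integral in \eqref{eq:F} converges for all $\eta\in L^2(\Omega)$. Thus the Hilbert--Schmidt estimate holds whenever $F$ is defined on $L^2(\Omega)$ at all. The next theorem gives concrete cases.

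\begin{theorem}\label{thm:examples}
Let $\Omega\subset\R^2$ be a chord-arc domain.
\begin{enumerate}[\rm(a)]
\item Conditions {\rm(i)--(iii)} hold for every $\gamma\in\mathrm{VMO}$.
\item If $\partial\Omega$ is of class $C^1$, they hold for every $\gamma$ of contrast less than $4$.
\item They fail for some scalar $\gamma$ of contrast $4$.
\end{enumerate}
\end{theorem}

For domains that are not Lipschitz, part (a) uses Brennan's conjecture, proved in the recent preprints \cite{OpenAI,BIPS}. Nothing else in this paper depends on those works. In general dimension we obtain the following scale of estimates.

\begin{theorem}\label{thm:higher}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, $\gamma\in\mathrm{VMO}$ and $1<p\le d$. Then
\begin{equation}\label{eq:schatten}
\|F\eta\|_{\Sc_p}\le C\,\|\delta^{1-d/p}\eta\|_{L^p(\Omega)}.
\end{equation}
In particular, the maps
\[
F:L^d(\Omega)\to\Sc_d(\Ld)\qquad\text{and}\qquad F:L^2(\Omega,\delta^{2-d}\di x)\to\mathscr L_{\rm HS}(\Ld)
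\]
are continuous. For every such $\Omega$, $\gamma$ and $p$, the estimate \eqref{eq:schatten} fails if $\Sc_p$ is replaced by $\Sc_s$ with $s<p$. If the exponent $1-d/p$ is increased, it fails even for the operator norm.
\end{theorem}

We do not know whether Theorem~\ref{thm:main} has an analogue for $d\ge3$, that is, whether continuity from $L^d(\Omega)$ to $\mathscr L$ implies continuity to $\Sc_d$ for every measurable conductivity.

The planar estimate also controls the linearization error. Since $\|\eta\|_{L^4}^2\le\|\eta\|_{L^\infty}\|\eta\|_{L^2}$, the following corollary shows in particular that $\Lambda$ is Lipschitz at $\gamma$ from $L^2(\Omega)$ to $\mathscr L_{\rm HS}$ under fixed ellipticity bounds.

\begin{corollary}\label{cor:error}
Assume the equivalent conditions of Theorem~\ref{thm:main}, and let $\|F\|$ be the norm of the map in {\rm(i)}. If $\eta\in L^\infty(\Omega;\R)$ and $\gamma+\eta I\ge a_0I$ with $a_0>0$, then
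\[
\|\Lambda(\gamma+\eta I)-\Lambda(\gamma)-F\eta\|_{\mathscr L_{\rm HS}}\le a_0^{-1}\|F\|\,\|\eta\|_{L^4(\Omega)}^2.
\]
\end{corollary}

The proofs proceed as follows. We write $\nabla u_f$ as a telescoping sum, over dyadic cubes, of gradients of local solutions with zero Neumann data. This introduces three scales: that of the current, that of the cube, and the distance to the boundary. Under a reverse H\"older condition, different scales interact only weakly, and \eqref{eq:schatten} reduces to an estimate for orthogonal sums. In the plane, we recover the reverse H\"older condition from (iii) by comparing an arbitrary local solution pointwise with a few global ones.

\section{Upper bounds for local solutions}\label{sec:local}

Our domains are uniform, satisfy interior and exterior corkscrew conditions, and have Ahlfors regular boundaries. We use the following standard consequences. For $x\in\partial\Omega$ and $0<t\le r\le\operatorname{diam}\Omega$,
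\begin{equation}\label{eq:layer}
\sigma(B(x,r))\approx r^{d-1},\qquad |B(x,r)\cap\{\delta<t\}|\le Ctr^{d-1}.
\end{equation}
There are bounded linear extension operators $W^{1,t}(\Omega)\to W^{1,t}(\R^d)$ \cite{Jones}. There is $A_0\ge1$ such that, for $B=B(x,r)$ with $x\in\overline\Omega$ and $r\le1$,
\begin{equation}\label{eq:SP}
\inf_{\lambda\in\C}\|\phi-\lambda\|_{s,B}\le Cr^{1+d/s-d/t}\|\nabla\phi\|_{t,A_0B}
\end{equation}
whenever $1\le t\le s<\infty$ and $1/t-1/s<1/d$ \cite{BS,HK}. The traces of $H^1(\Omega)$ functions satisfy \cite{JW}
\begin{equation}\label{eq:trace}
\int_{\partial\Omega}\int_{\partial\Omega}\frac{|\phi(x)-\phi(y)|^2}{|x-y|^d}\,\di\sigma(x)\,\di\sigma(y)\le C\|\nabla\phi\|_{L^2(\Omega)}^2.
\end{equation}
Finally, up to null sets, $\partial\Omega$ has nested finite partitions $\mathcal P_i$, $i\ge0$, with $\mathcal P_0=\{\partial\Omega\}$, whose cells have diameter at most $C2^{-i}$ and measure at least $c2^{-i(d-1)}$ \cite{Christ}. Let $E_i$ denote averaging over the cells of $\mathcal P_i$. The operators $P_i=E_{i+1}-E_i$ are mutually orthogonal projections that sum strongly to the identity of $\Ld$.

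For a ball $B$ of radius $r$, let $H(B)$ be the closure of $C_c^\infty(B)|_\Omega$ in $H^1(\Omega)$. The \emph{local solutions} in $B$ form the Hilbert space
\[
X(B)=\Big\{h\in H^1(\Omega\cap B)\ \Big|\ \int_{\Omega\cap B}\gamma\nabla h\cdot\overline{\nabla\phi}\,\di x=0\ \ \forall\phi\in H(B)\Big\},
\]
with $\|h\|_{X(B)}^2=\|\nabla h\|_{2,B}^2+r^{-2}\|h\|_{2,B}^2$. They have zero Neumann data on $B\cap\partial\Omega$.

\begin{lemma}\label{lem:poincare}
For $\phi\in H^1(\Omega)$ and $i\ge0$,
\begin{equation}\label{eq:Ei}
\|\phi-E_i\phi\|_{L^2(\partial\Omega)}\le C2^{-i/2}\|\nabla\phi\|_{L^2(\Omega)}.
\end{equation}
Moreover, there is $r_0\in(0,1]$ such that, if $B$ has radius $r\le r_0$ and $\phi\in H(B)$, then
\begin{equation}\label{eq:friedrichs}
r^{-1/2}\|\phi\|_{L^2(\partial\Omega)}+r^{-1}\|\phi\|_{L^2(\Omega)}\le C\|\nabla\phi\|_{L^2(\Omega)}.
\end{equation}
\end{lemma}

\begin{proof}
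If $x$ and $y$ belong to a cell $\Delta\in\mathcal P_i$, then $\sigma(\Delta)^{-1}\le C2^{-i}|x-y|^{-d}$. Hence \eqref{eq:Ei} follows from Jensen's inequality and \eqref{eq:trace}.

For $\phi\in H(B)$, choose $i$ with $2^{-i}\approx r$ such that all cells of $\mathcal P_i$ have measure at least $4\sigma(B)$. The Cauchy--Schwarz inequality gives $\|E_i\phi\|\le\frac12\|\phi\|$ in $L^2(\partial\Omega)$, so \eqref{eq:Ei} bounds the first term in \eqref{eq:friedrichs}. The second is treated in the same way, using \eqref{eq:SP} with $s=t=2$ on a ball $B'\supset B$ of radius $Cr$ with $|\Omega\cap B'|\ge4|B|$.
\end{proof}

The next lemma uses an iteration of Caccioppoli's inequality as in \cite{BH}.

\begin{lemma}\label{lem:restriction}
The restriction $X(2B)\to X(B)$ is a Hilbert--Schmidt operator, with norm bounded uniformly over balls $B$ of radius $r\le1$.
\end{lemma}

\begin{proof}
Factor the restriction into $d$ restrictions $X(B')\to X(B'')$ between concentric balls whose radii differ by $r/d$. Take $\chi\in C_c^\infty(B')$ with $|\nabla\chi|\le C/r$ and $\chi=1$ on the ball halfway between $B''$ and $B'$. By Caccioppoli's inequality,
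\[
\|h\|_{X(B'')}\le Cr^{-1}\|\chi h\|_{L^2(\Omega)},\qquad h\in X(B').
\]
The extension of $\chi h\in H^1(\Omega)$ to $\R^d$ has $H^1$ norm at most $C\|h\|_{X(B')}$. Divide the cube circumscribing $2B$ into $m^d$ congruent cubes. For $h$ in a subspace of codimension at most $m^d$, the extension has mean zero on each of them, and Poincar\'e's inequality gives $\|\chi h\|_{L^2(\Omega)}\le Crm^{-1}\|h\|_{X(B')}$. The $n$th singular value of each factor is therefore at most $Cn^{-1/d}$, and that of the product is at most $C/n$.
\end{proof}

We say that \emph{condition \eqref{eq:R} holds} if for every $\kappa>0$ there is $C_\kappa$ such that
\begin{equation}\label{eq:R}\tag{R}
\|\nabla h\|_{q,B}\le C_\kappa r^{-1/2}\|\nabla h\|_{2,2B}\qquad\forall h\in X(2B)
\end{equation}
whenever $B=B(x,r)$, $x\in\overline\Omega$ and $\kappa\delta(x)\le r\le1$. No uniformity is required for interior balls that are much smaller than their distance to the boundary.

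\begin{remark}\label{rem:cover}
It suffices to verify \eqref{eq:R} for \emph{interior balls}, those with $\kappa\delta(x)\le r\le\delta(x)/10$, for every $\kappa$, and for sufficiently small \emph{boundary balls}, those with $x\in\partial\Omega$. For boundary balls one may replace $2B$ by $AB$ with any fixed $A$. Indeed, given a general $B$, put $\rho=cr$ with $c$ small. Cover $\Omega\cap B\cap\{\delta<\rho/2\}$ by boundedly many boundary balls of radius $\rho$, and the rest of $\Omega\cap B$ by boundedly many interior balls of radius $\rho/20$. The required dilates of all these balls lie in $2B$.
\end{remark}

Gehring's lemma does not apply to \eqref{eq:R}, because small interior balls are not controlled. A hole-filling argument in the spirit of \cite{Widman} still gives decay towards the boundary.

\begin{lemma}\label{lem:decay}
Assume \eqref{eq:R}. There is $\varepsilon>0$ such that, for every $B$ as in \eqref{eq:R} with $r\le\frac12$,
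\[
\|\nabla h\|_{q,B\cap\{\delta<t\}}\le C_\kappa(t/r)^\varepsilon r^{-1/2}\|\nabla h\|_{2,4B},\qquad h\in X(4B),\ t>0.
\]
\end{lemma}

\begin{proof}
Let $\di\mu=1_{\Omega\cap2B}|\nabla h|^q\,\di x$, which is a finite measure by \eqref{eq:R}, and set
\[
S(\rho,\tau)=\mu\big(B(x,\rho)\cap\{\delta<\tau\}\big).
\]
Suppose that $\rho':=\rho+5\tau\le2r$. Choose a maximal $\tau$-separated set $\{y_n\}$ in $\partial\Omega\cap B(x,\rho+\tau)$. The balls $B_n=B(y_n,2\tau)$ cover $B(x,\rho)\cap\{\delta<\tau\}$. Their doubles have bounded overlap and lie in $B(x,\rho')\cap\{\delta<4\tau\}$. For $0<\theta<1$, condition \eqref{eq:R}, H\"older's inequality and \eqref{eq:layer} give
\begin{align*}
\mu(B_n)^{1/q}&\le C\tau^{-1/2}\|\nabla h\|_{2,2B_n}\\
&\le C\mu(2B_n\cap\{\delta\ge\theta\tau\})^{1/q}+C\theta^{1/(2d)}\mu(2B_n\cap\{\delta<\theta\tau\})^{1/q}.
\end{align*}
Take $q$th powers, sum over $n$, and fix $\theta$ small. For some $C_1\ge1$,
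\[
S(\rho,\theta\tau)\le C_1\big(S(\rho',4\tau)-S(\rho',\theta\tau)\big)+\tfrac12S(\rho',\theta\tau).
\]
Since $S(\rho',\theta\tau)\ge S(\rho,\theta\tau)$, it follows that
\[
S(\rho,\theta\tau)\le\frac{C_1}{C_1+1/2}\,S(\rho+5\tau,4\tau).
\]
Iterate this starting from $S(r,t)$. After $n$ steps the radius is at most $r+Ct(4/\theta)^n$, so at least $\log(r/t)/\log(4/\theta)-C$ steps are allowed. Hence $S(r,t)\le C(t/r)^{q\varepsilon}\mu(2B)$ for some $\varepsilon>0$. Applying \eqref{eq:R} to $2B$ finishes the proof.
\end{proof}

\section{Multiscale representation and Schatten estimates for $F$}\label{sec:schatten}

For each dyadic cube $Q\subset\R^d$ of side $2^{-j}$ that meets $\Omega$, choose $x_Q\in Q\cap\Omega$ and put $B_Q=B(x_Q,2\sqrt d\,2^{-j})$. Then $Q\subset\frac12\overline{B_Q}$ and $8B_Q\subset8B_{\widehat Q}$, where $\widehat Q$ is the parent of $Q$. We only use generations $j\ge j_0$, where $j_0\ge0$ is fixed so that the radius of $8B_Q$ is at most $r_0$.

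By \eqref{eq:friedrichs}, for $f\in\Ld$ there is a unique $w_Qf\in H(8B_Q)$ with
\begin{equation}\label{eq:wQ}
\int_\Omega\gamma\nabla w_Qf\cdot\overline{\nabla\phi}\,\di x=\langle f,\phi\rangle\qquad\forall\phi\in H(8B_Q).
\end{equation}
Define $h_Qf=w_{\widehat Q}f-w_Qf$ if $j>j_0$, and $h_Qf=u_f-w_Qf$ if $j=j_0$. Both terms satisfy \eqref{eq:wQ}, so $h_Qf\in X(8B_Q)$.

Let $\mathcal D_j$ be the set of cubes of side $2^{-j}$ for which the operator $h_Q$ is nonzero. If $8B_Q$ does not meet $\partial\Omega$, then $w_Q=0$. Consequently, $\delta\le C2^{-j}$ on each $Q\in\mathcal D_j$, and telescoping gives
\begin{equation}\label{eq:telescope}
\nabla u_f=\sum_{j\ge j_0}\sum_{Q\in\mathcal D_j}1_Q\nabla h_Qf,
\end{equation}
where the sum is finite on compact subsets of $\Omega$.

\begin{lemma}\label{lem:hQ}
There is $C_0$ such that, with $\Sigma_Q=\partial\Omega\cap C_0B_Q$,
\[
\|h_QP_if\|_{X(8B_Q)}\le C2^{-\max\{i,j\}/2}\|P_if\|_{L^2(\Sigma_Q)},\qquad Q\in\mathcal D_j,\ i\ge0.
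\]
\end{lemma}

\begin{proof}
Let $j>j_0$ and $\phi\in H(8B_{\widehat Q})$. We claim that
\[
|\langle P_if,\phi\rangle|\le C2^{-\max\{i,j\}/2}\|P_if\|_{L^2(\Sigma_Q)}\|\nabla\phi\|_{L^2(\Omega)}.
\]
For $i<j$ this follows from \eqref{eq:friedrichs}. For $i\ge j$, write $\langle P_if,\phi\rangle=\langle P_if,\phi-E_i\phi\rangle$, note that $\phi-E_i\phi$ is supported in $\Sigma_Q$ if $C_0$ is large, and use \eqref{eq:Ei}. Testing with $w_QP_if$ and $w_{\widehat Q}P_if$ now bounds their gradients, and \eqref{eq:friedrichs} bounds their $L^2(\Omega)$ norms. For $j=j_0$ we may assume that $\Sigma_Q=\partial\Omega$. The same argument then applies, with \eqref{eq:Ei} and Poincar\'e's inequality used for $u_{P_if}$.
\end{proof}

\begin{proposition}\label{prop:schatten}
Assume \eqref{eq:R} and let $1<p\le d$. If $p<d$, assume also that
\begin{equation}\label{eq:interior}
\|\nabla h\|_{2p',B}\le Cr^{-d/(2p)}\|\nabla h\|_{2,2B}
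\end{equation}
for all balls $B$ of radius $r$ with $2B\subset\Omega$ and all $h\in X(2B)$. Then \eqref{eq:schatten} holds.
\end{proposition}

\begin{proof}
Define $Tf=|\eta|^{1/2}\nabla u_f$. Since $F\eta=-T^*(\operatorname{sgn}\eta)T$, it is enough to prove that $T:\Ld\to L^2(\Omega;\C^d)$ satisfies
\begin{equation}\label{eq:T}
\|T\|_{\Sc_{2p}}^2\le C\|\delta^{1-d/p}\eta\|_{L^p(\Omega)}.
\end{equation}
We may assume that $\eta$ is bounded and compactly supported in $\Omega$. Indeed, this case shows that the operators corresponding to increasing restrictions of a general $\eta$ form a Cauchy sequence in $\Sc_{2p}$, and their limit is $T$.

For $k\in\Z$, let $\Omega_k=\Omega\cap\{2^{-k-1}<\delta\le2^{-k}\}$, and put
\[
m_k=\|\delta^{1-d/p}\eta\|_{p,\Omega_k},\qquad m_{Q,k}=\|\delta^{1-d/p}\eta\|_{p,Q\cap\Omega_k}.
\]
Suppose that $Q\in\mathcal D_j$ meets $\Omega_k$, which forces $k\ge j-C$. For $h\in X(4B_Q)$,
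\begin{equation}\label{eq:upgrade}
\|\nabla h\|_{2p',Q\cap\Omega_k}^2\le C2^{k(d/p-1)}\|\nabla h\|^2_{q,B_Q\cap\{\delta<2^{1-k}\}}.
\end{equation}
This is trivial for $p=d$, as $2d'=q$. For $p<d$, cover $Q\cap\Omega_k$ by balls of radius $c2^{-k}$ whose doubles have bounded overlap and lie in $\Omega\cap B_Q\cap\{\delta<2^{1-k}\}$. Apply \eqref{eq:interior} and H\"older's inequality on each ball, and sum using $2p'\ge q$.

H\"older's inequality, \eqref{eq:upgrade} and Lemma~\ref{lem:decay} give
\[
\int_{Q\cap\Omega_k}|\eta||\nabla h|^2\,\di x\le C2^j\alpha_{Q,k}\|h\|_{X(4B_Q)}^2,\qquad \alpha_{Q,k}:=2^{-2\varepsilon|k-j|}m_{Q,k}.
\]
By Lemma~\ref{lem:restriction}, the operator $A_{Q,k}h=1_{Q\cap\Omega_k}|\eta|^{1/2}\nabla h$ on $X(8B_Q)$ therefore satisfies
\begin{equation}\label{eq:AQ}
\|A_{Q,k}\|_{\Sc_{2p}}^2\le\|A_{Q,k}\|_{\Sc_2}^2\le C2^j\alpha_{Q,k}.
\end{equation}
Put $T_{j,k}=\sum_{Q\in\mathcal D_j}A_{Q,k}h_Q$. By \eqref{eq:telescope}, $T=\sum_{j,k}T_{j,k}$, and this sum is finite. We claim that
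\begin{equation}\label{eq:block}
\|T_{j,k}P_i\|_{\Sc_{2p}}^{2p}\le C2^{-|i-j|}\sum_{Q\in\mathcal D_j}\alpha_{Q,k}^p\le C2^{-|i-j|-2\varepsilon|k-j|}m_k^p.
\end{equation}
The second inequality holds because the cubes in $\mathcal D_j$ are disjoint.

To prove the first one for $i\ge j$, factor $T_{j,k}P_i$ through $\bigoplus_{Q\in\mathcal D_j}X(8B_Q)$. The sets $\Sigma_Q$ have bounded overlap, so the map $f\mapsto(h_QP_if)_Q$ has norm at most $C2^{-i/2}$ by Lemma~\ref{lem:hQ}. The other factor is the orthogonal sum of the $A_{Q,k}$. Thus \eqref{eq:AQ} gives the bound $C2^{-(i-j)p}\sum_Q\alpha_{Q,k}^p$.

For $i<j$, let $V=\sum_{Q\in\mathcal D_j}\alpha_{Q,k}1_{\Sigma_Q}$. Lemma~\ref{lem:hQ} and \eqref{eq:AQ} yield
\[
\|T_{j,k}P_if\|_{L^2(\Omega)}^2\le C\int_{\partial\Omega}V|P_if|^2\,\di\sigma=C\|V^{1/2}E_{i+1}P_if\|_{L^2(\partial\Omega)}^2.
\]
The squared singular values of $V^{1/2}E_{i+1}$ are the averages of $V$ over the cells of $\mathcal P_{i+1}$. By Jensen's inequality and bounded overlap,
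\[
\|T_{j,k}P_i\|_{\Sc_{2p}}^{2p}\le C2^{i(d-1)}\int_{\partial\Omega}V^p\,\di\sigma\le C2^{-(j-i)(d-1)}\sum_{Q\in\mathcal D_j}\alpha_{Q,k}^p.
\]
This proves \eqref{eq:block}.

For fixed $l,n\in\Z$, the operators $T_{k+l,k}P_{k+l+n}$, $k\in\Z$, act on mutually orthogonal subspaces and have mutually orthogonal ranges; terms with inadmissible indices are read as zero. Since $\sum_iP_i$ is the identity,
\[
\|T\|_{\Sc_{2p}}\le\sum_{l,n}\Big(\sum_k\|T_{k+l,k}P_{k+l+n}\|_{\Sc_{2p}}^{2p}\Big)^{\frac1{2p}}
\le C\sum_{l,n}2^{-\frac{|n|+2\varepsilon|l|}{2p}}\Big(\sum_km_k^p\Big)^{\frac1{2p}},
\]
which is \eqref{eq:T}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:converse}

In this section $d=2$ and $q=4$. Clearly (i) implies (ii), and (ii) implies (iii) by duality, taking $g=f$ in \eqref{eq:F}. By Proposition~\ref{prop:schatten} with $p=2$, condition \eqref{eq:R} implies (i). It remains to derive \eqref{eq:R} from (iii), which we now assume. The closed graph theorem gives
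\begin{equation}\label{eq:L4}
\|\nabla u_f\|_{L^4(\Omega)}\le C\|f\|_{L^2(\partial\Omega)}.
\end{equation}
As $\gamma$ is real, it suffices to consider real-valued local solutions.

Write $\nabla^\perp=(\partial_2,-\partial_1)$, and call $\widetilde h$ a \emph{conjugate} of $h$ if $\nabla^\perp\widetilde h=\gamma\nabla h$. A conjugate solves the conductivity equation with coefficient $\gamma/\det\gamma$. The Jacobian of $h+\I\widetilde h$ is $\gamma\nabla h\cdot\nabla h$, so these maps form a real vector space of $K$-quasiregular maps, with $K$ depending only on $\gamma$. By the Stoilow factorization, a nonconstant quasiregular map is open, is differentiable almost everywhere, and obeys the argument principle \cite{AIM}. If it is injective in $\Omega$, then it is quasisymmetric on each disk $B(y,\delta(y)/2)$, with a control function depending only on $K$ \cite[Theorem~11.14]{Heinonen}.

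We first construct global maps of this kind. Let $\Gamma$ be a component of the positively oriented boundary, let $g:\Gamma\to\R$ be Lipschitz, and let $f$ be its arclength derivative, extended by zero to $\partial\Omega$. Extend $g$ to a Lipschitz function on $\R^2$ that vanishes on $\partial\Omega\setminus\Gamma$. Green's formula gives $\langle f,\phi\rangle=\int_\Omega\nabla^\perp g\cdot\nabla\phi\,\di x$ for real smooth $\phi$. Hence $1_\Omega(\gamma\nabla u_f-\nabla^\perp g)$ is divergence free in $\R^2$ and equals $\nabla^\perp w$ for some $w\in W^{1,4}_{\rm loc}(\R^2)$. The function $w$ is continuous, and constant on each component of $\R^2\setminus\overline\Omega$; we normalize it to vanish on $\Gamma$.

Then $v=g+w$ is a conjugate of $u_f$ that equals $g$ on $\Gamma$ and is constant on every other boundary component. The map $Z[g]=u_f+\I v$ depends linearly on $g$. By \eqref{eq:L4} and Morrey's inequality,
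\begin{equation}\label{eq:Z}
\|DZ[g]\|_{L^4(\Omega)}+\sup_{y\ne z\in\overline\Omega}\frac{|Z[g](y)-Z[g](z)|}{|y-z|^{1/2}}\le C\|f\|_{L^2(\partial\Omega)}.
\end{equation}

The next proof uses the principle that unimodal boundary values produce injective maps; cf.\ \cite{LN,AN}.

\begin{lemma}\label{lem:int}
Inequality \eqref{eq:R} holds for interior balls.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$, $\ell=\delta(x)$ and $\kappa\ell\le r\le\ell/10$. Take a boundary arc $J\subset\Gamma$ of length $L=c\ell$ that starts at a point nearest to $x$, and parametrize it by arclength $s\in[0,L]$. For $\xi\in\C$, define
\[
g_\xi=\operatorname{Re}\big(\bar\xi\,\e^{2\pi\I s/L}\big)\ \text{ on }J,\qquad g_\xi=\operatorname{Re}\xi\ \text{ on }\Gamma\setminus J,\qquad Z_\xi=Z[g_\xi].
\]
The map $Z_\xi$ is real-linear in $\xi$, and the right-hand side of \eqref{eq:Z} is at most $C|\xi|\ell^{-1/2}$.

We first show that $Z_\xi$ is injective in $\Omega$ if $\xi\ne0$. For all but finitely many $t\in\R$, the function $\operatorname{Im}Z_\xi$ takes the value $t$ at most twice on $\Gamma$ and nowhere on $\partial\Omega\setminus\Gamma$. Let $\zeta\notin Z_\xi(\partial\Omega)$ have such an imaginary part $t$. The curve $\Gamma$ splits into at most two arcs, each mapped into a closed half-plane with $\zeta$ on its edge. The other boundary curves are mapped into horizontal lines that miss $\zeta$. The total winding number of $Z_\xi(\partial\Omega)$ about $\zeta$ is thus at most one, and $\zeta$ has at most one preimage. Such points $\zeta$ are dense in $\C$ and $Z_\xi$ is open, so $Z_\xi$ is injective.

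Next we prove that
\begin{equation}\label{eq:lower}
|Z_\xi(z')-Z_\xi(z)|\ge c_\kappa|\xi|,\qquad z\in B,\ z'\in\partial(\tfrac32B).
\end{equation}
The function $g_\xi$ takes both values $\pm|\xi|$ on $J$. By \eqref{eq:Z} and the corkscrew condition, there are $y_1,y_2\in\Omega\cap B(x,C\ell)$ with $\delta(y_1),\delta(y_2)\ge c\ell$ and $|Z_\xi(y_1)-Z_\xi(y_2)|\ge|\xi|$. Since $\Omega$ is uniform, there is a chain of boundedly many points $z_n$ from $y_1$ through $x$ to $y_2$ with $|z_{n+1}-z_n|\le\delta(z_n)/10$. The disks $B(z_n,\delta(z_n)/2)$ and $B(z_{n+1},\delta(z_{n+1})/2)$ both contain $B(z_n,\delta(z_n)/10)$, so by quasisymmetry their images have comparable diameters. Hence $\operatorname{diam}Z_\xi(B(x,\ell/2))\ge c|\xi|$. As $|z'-z|\ge\kappa\ell/2$, quasisymmetry on $B(x,\ell/2)$ gives \eqref{eq:lower}.

Now let $h\in X(2B)$ and $\mathcal E=\|\nabla h\|_{2,2B}$, and form $Y=h+\I\widetilde h$ in the disk $2B$. The local boundedness estimate and Poincar\'e's inequality show that the oscillation of $Y$ on $\frac32\overline B$ is at most $C_2\mathcal E$. Fix distinct $z,y\in B$. The real-linear map $\xi\mapsto Z_\xi(y)-Z_\xi(z)$ of $\C$ is injective, hence surjective, so we can choose $\xi$ with
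\[
Z_\xi(y)-Z_\xi(z)=Y(y)-Y(z).
\]
Suppose that $c_\kappa|\xi|>C_2\mathcal E$. By \eqref{eq:lower}, the quasiregular map $(Z_\xi-Z_\xi(z))-(Y-Y(z))$ has no zero on $\partial(\frac32B)$, and has there the same winding number as $Z_\xi-Z_\xi(z)$, namely one. This is impossible, since it vanishes at both $z$ and $y$. Therefore $|\xi|\le C_\kappa\mathcal E$, and by linearity
\[
|Y(y)-Y(z)|\le C_\kappa\mathcal E\,\big(|Z_1(y)-Z_1(z)|+|Z_\I(y)-Z_\I(z)|\big).
\]
Letting $y\to z$ gives $|\nabla h|\le C_\kappa\mathcal E(|DZ_1|+|DZ_\I|)$ almost everywhere in $B$. By \eqref{eq:Z}, we conclude that $\|\nabla h\|_{4,B}\le C_\kappa\ell^{-1/2}\mathcal E\le C_\kappa r^{-1/2}\mathcal E$.
\end{proof}

\begin{lemma}\label{lem:bdry}
There is $A>4$ such that \eqref{eq:R} holds for all sufficiently small boundary balls, with $A^2B$ in place of $2B$.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$ be centered on a boundary component $\Gamma$. The constant $A$ is chosen below, and $r$ is so small that $A^2B$ neither contains $\Gamma$ nor meets another component. Let $h\in X(A^2B)$ and assume that $\mathcal E=\|\nabla h\|_{2,A^2B}>0$.

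The field $1_\Omega\gamma\nabla h$ is divergence free in $A^2B$, so it equals $\nabla^\perp\widetilde h$ for some $\widetilde h\in H^1(A^2B)$. The complementary domain bounded by $\Gamma$ is a quasidisk, and hence linearly locally connected. For large $A$, the set $AB\setminus\overline\Omega$ therefore lies in one component of $A^2B\setminus\overline\Omega$, and we can normalize $\widetilde h$ to vanish on it. By the exterior corkscrew condition, the solution $\widetilde h$ has zero Dirichlet data on $\Gamma\cap AB$ and attains them continuously.

We compare $\widetilde h$ with $v=\operatorname{Im}Z[g]$, where $0\le g\le1$ is $C/r$-Lipschitz on $\Gamma$, vanishes in $2B$, and equals one outside $4B$. The derivative $f$ of $g$ is mean-free, is supported in $4\overline B$, and has norm at most $Cr^{-1/2}$. Subtracting from $\phi$ its mean over $\Gamma\cap4B$ and using \eqref{eq:trace}, we get $|\langle f,\phi\rangle|\le C\|\nabla\phi\|_{L^2(\Omega)}$. Together with \eqref{eq:weak} and \eqref{eq:Z}, this gives
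\begin{equation}\label{eq:v}
\|\nabla v\|_{L^2(\Omega)}\le C,\qquad\|\nabla v\|_{L^4(\Omega)}\le Cr^{-1/2},\qquad\|v\|_{\infty,2B}\le C.
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\int_{4r}^{Ar}\bigg(\int_{\Omega\cap\partial B(x,R)}\big(|\nabla v|+\mathcal E^{-1}|\nabla\widetilde h|\big)\,\di s\bigg)^2\frac{\di R}{R}\le C,
\]
with $C$ independent of $A$. If $A$ is large, there is thus $R\in(4r,Ar)$ for which the inner integral is at most $\frac12$ and both functions are absolutely continuous on $\partial B(x,R)$.

Every component of $\Omega\cap\partial B(x,R)$ is an arc ending on $\Gamma$, at points where $v=1$ and $\widetilde h=0$. Hence $v\ge\frac12$ and $|\widetilde h|\le\mathcal E/2$ on these arcs. On $\Gamma\cap\overline{B(x,R)}$ we have $v\ge0$ and $\widetilde h=0$. Since $v$ and $\widetilde h$ solve the same equation, the maximum principle yields
\begin{equation}\label{eq:compare}
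|\widetilde h|\le\mathcal Ev\qquad\text{in }\Omega\cap B(x,R).
\end{equation}

Cover $\Omega\cap B$ by disks $W=B(y,\delta(y)/20)$, $y\in\Omega\cap B$, such that the disks $4W\subset\frac32B$ have bounded overlap. Lemma~\ref{lem:int}, Caccioppoli's inequality for $\widetilde h$, and H\"older's inequality give
\[
\int_W|\nabla h|^4\,\di x\le C\delta(y)^{-2}\|\nabla\widetilde h\|_{2,2W}^4\le C\delta(y)^{-6}\|\widetilde h\|_{2,4W}^4\le C\int_{4W}\frac{|\widetilde h|^4}{\delta^4}\,\di x.
\]
Choose $\chi\in C_c^\infty(2B)$ with $\chi=1$ on $\frac32B$ and $|\nabla\chi|\le C/r$. The function $\chi v$ is continuous and vanishes on $\partial\Omega$, so it belongs to $W_0^{1,4}(\Omega)$. On this space, Hardy's inequality $\|\phi/\delta\|_{L^4}\le C\|\nabla\phi\|_{L^4}$ holds for every bounded planar domain \cite{Lewis}. Summing over $W$ and using \eqref{eq:compare} and \eqref{eq:v}, we obtain
\[
\|\nabla h\|_{4,B}\le C\mathcal E\|\chi v/\delta\|_{L^4(\Omega)}\le C\mathcal E\|\nabla(\chi v)\|_{L^4(\Omega)}\le Cr^{-1/2}\mathcal E.\qedhere
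\]
\end{proof}

By Remark~\ref{rem:cover}, the two lemmas imply \eqref{eq:R}. This proves Theorem~\ref{thm:main} and shows that \eqref{eq:R} is equivalent to (i)--(iii).

\section{Proofs of Theorems~\ref{thm:examples} and \ref{thm:higher} for Lipschitz domains}\label{sec:lipschitz}

We need two regularity results for $\gamma\in\mathrm{VMO}$. The first is the interior estimate \eqref{eq:interior}, which holds for all $1<p<\infty$ \cite{DiFazio}. The second is a special case of a theorem of Geng \cite{Geng}.

\begin{theorem}[Geng]\label{thm:geng}
Let $\Omega$ be a bounded Lipschitz domain and $\gamma\in\mathrm{VMO}$. Let $2\le s\le4$ if $d=2$, and $2\le s\le3$ if $d\ge3$. If $G\in L^s(\Omega;\C^d)$ and $w\in H^1(\Omega)$ satisfy
\[
\int_\Omega\gamma\nabla w\cdot\nabla\phi\,\di x=\int_\Omega G\cdot\nabla\phi\,\di x\qquad\forall\phi\in H^1(\Omega),
\]
then $\|\nabla w\|_{L^s(\Omega)}\le C\|G\|_{L^s(\Omega)}$.
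\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Inequality \eqref{eq:interior} with $p=d$ is \eqref{eq:R} for interior balls. Let $B$ be a small boundary ball of radius $r$, let $h\in X(2A_0B)$, and put $\mathcal E=\|\nabla h\|_{2,2A_0B}$. By \eqref{eq:SP}, after subtracting a constant we have $\|h\|_{q,2B}\le Cr^{1/2}\mathcal E$. Take $\chi\in C_c^\infty(2B)$ with $\chi=1$ on $B$ and $|\nabla\chi|\le C/r$. For $\phi\in H^1(\Omega)$ and $\lambda\in\C$, testing the equation of $h$ with $\chi(\phi-\lambda)$ gives
\[
\int_\Omega\gamma\nabla(\chi h)\cdot\nabla\phi\,\di x=\int_\Omega h\,\gamma\nabla\chi\cdot\nabla\phi\,\di x-\int_\Omega(\phi-\lambda)\,\gamma\nabla h\cdot\nabla\chi\,\di x.
\]
By \eqref{eq:SP}, we can choose $\lambda$ so that $\|\phi-\lambda\|_{2,2B}\le Cr^{1/2}\|\nabla\phi\|_{L^{q'}(\Omega)}$. The right-hand side is then bounded by $Cr^{-1/2}\mathcal E\|\nabla\phi\|_{L^{q'}(\Omega)}$. By the Hahn--Banach theorem it equals $\int_\Omega G\cdot\nabla\phi\,\di x$ for some $G$ with $\|G\|_{L^q(\Omega)}\le Cr^{-1/2}\mathcal E$. Theorem~\ref{thm:geng} applies with $s=q$ and gives $\|\nabla h\|_{q,B}\le Cr^{-1/2}\mathcal E$. Thus \eqref{eq:R} holds by Remark~\ref{rem:cover}, and Proposition~\ref{prop:schatten} yields \eqref{eq:schatten}.

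To prove sharpness, choose disjoint boundary balls $B_n$ with radii $r_n\to0$. By \eqref{eq:layer}, there are real $\phi_n\in C_c^\infty(B_n)$ with $|\nabla\phi_n|\le C/r_n$ that take each of the values $0$ and $1$ on a part of $B_n\cap\partial\Omega$ of measure at least $cr_n^{d-1}$. Subtract from $\phi_n|_{B_n\cap\partial\Omega}$ its mean, extend by zero, and normalize. This gives orthonormal currents $f_n\in\Ld$ with $\langle f_n,\phi_n\rangle\ge cr_n^{(d-1)/2}$. By \eqref{eq:weak},
\[
\|\nabla u_{f_n}\|_{2,B_n}\ge cr_n^{1/2}.
\]
The case $p=d$ of \eqref{eq:schatten} and duality give $\|\nabla u_{f_n}\|_{L^q(\Omega)}\le C$. Hence the $L^2$ norm of $\nabla u_{f_n}$ over $\Omega\cap B_n\cap\{\delta<\theta r_n\}$ is at most $C\theta^{1/(2d)}r_n^{1/2}$. For a small fixed $\theta$, the set $W_n=\Omega\cap B_n\cap\{\delta\ge\theta r_n\}$ therefore satisfies $\|\nabla u_{f_n}\|_{2,W_n}^2\ge cr_n$.

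Let $\eta=\sum_n\lambda_nr_n^{-1}1_{W_n}$ be a finite sum with $\lambda_n\ge0$. For fixed $\beta\ge0$,
\[
|\langle(F\eta)f_n,f_n\rangle|\ge c\lambda_n,\qquad\|\delta^{1-d/p+\beta}\eta\|_{L^p(\Omega)}^p\le C\sum_n\lambda_n^pr_n^{\beta p}.
\]
Single terms exclude an operator norm bound for $\beta>0$. Moreover, $\|F\eta\|_{\Sc_s}\ge c\|(\lambda_n)\|_{\ell^s}$ for $s\ge1$. With $\beta=0$, this excludes $1\le s<p$, and hence every $s<p$.
\end{proof}

The case $p=d=2$ proves Theorem~\ref{thm:examples}(a) for Lipschitz domains. Parts (b) and (c) rest on the sharp planar regularity theory. By the work of Astala \cite{Astala} and of Leonetti and Nesi \cite{LN} (see also \cite{AIM}), if $K^{-1}I\le\gamma\le KI$ in a disk $2B$ of radius $2r$, then every solution in that disk satisfies
\begin{equation}\label{eq:astala}
\|\nabla h\|_{L^s(B)}\le C(K,s)\,r^{2/s-1}\|\nabla h\|_{L^2(2B)},\qquad2\le s<\frac{2K}{K-1}.
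\end{equation}
Conversely, for each $K>1$, Astala, Faraco and Sz\'ekelyhidi \cite{AFS} construct on a disk a scalar conductivity with values in $\{K^{-1},K\}$ and an $H^1$ solution whose gradient is not in $L^{2K/(K-1)}$ on any subdisk.

\begin{proof}[Proof of Theorem~\ref{thm:examples}{\rm(b)} and {\rm(c)}]
In (b), multiply $\gamma$ by a constant so that $K^{-1}I\le\gamma\le KI$ with $K<2$. Then \eqref{eq:astala} with $s=4$ gives \eqref{eq:R} for interior balls. On sufficiently small boundary balls, the $C^1$ boundary can be flattened by maps whose derivatives are arbitrarily close to rotations. After flattening and even reflection, a local solution solves an equation in a full disk, with a symmetric coefficient whose eigenvalues lie in $[1/K',K']$ for a fixed $K'<2$. So \eqref{eq:astala} applies again, and \eqref{eq:R} follows from Remark~\ref{rem:cover}.

For (c), take the example of \cite{AFS} with $K=2$ on a disk containing $\Omega$, and restrict it to $\Omega$. Its contrast is $4$ and it violates \eqref{eq:R}. By Section~\ref{sec:converse}, conditions (i)--(iii) fail.
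\end{proof}

\section{Extension to chord-arc domains and the proof of Corollary~\ref{cor:error}}\label{sec:chordarc}

We replace Theorem~\ref{thm:geng} by the following form of Brennan's conjecture. It was established in \cite{OpenAI}, and Binder, Ivrii, Prause and Smirnov \cite{BIPS} gave a short proof of a stronger statement.

\begin{theorem}[\cite{OpenAI,BIPS}]\label{thm:brennan}
If $\varphi$ is bounded and univalent in the unit disk $D$, and $\epsilon>0$, then
\[
N_\epsilon(\varphi):=\sup_{0\le r<1}(1-r)^{1+\epsilon}\int_0^{2\pi}|\varphi'(r\e^{\I\theta})|^{-2}\,\di\theta<\infty.
\]
\end{theorem}

We need a uniform version with a gain for quasidisks. Uniformity in such estimates is known to be automatic (cf.\ \cite{Bertilsson}), but we include an argument. The gain comes from Astala's holomorphic motion method \cite{Astala}.

\begin{lemma}\label{lem:quasidisk}
For every $K\ge1$ there are $t>2$ and $C$ such that
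\[
\int_D|\varphi'|^{-t}\,\di x\le C|\varphi'(0)|^{-t}
\]
for all $K$-quasiconformal $\varphi:\C\to\C$ that are conformal in $D$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the set of univalent $\psi:D\to D$ with $\psi(0)=0$ and $\psi'(0)>0$. We first show that $N_\epsilon$ is bounded on $\{\psi\in\mathcal U\mid\psi'(0)\ge c\}$ for every $c>0$. Under locally uniform convergence, $\mathcal U$ is locally compact and $N_\epsilon$ is finite and lower semicontinuous. By Baire's theorem, $N_\epsilon$ is bounded in a neighborhood of some $\psi_0$. This neighborhood contains $\psi_0(\rho\omega)$ for a fixed $\rho<1$ and all $\omega\in\mathcal U$ with $\omega'(0)$ sufficiently close to one. Since $\psi_0'$ is bounded on $\rho D$, the numbers $N_\epsilon(\omega)$ are bounded for these $\omega$. If $\psi'(0)\ge c$, the root transform $\omega(z)=\psi(z^m)^{1/m}$ is of this kind for a large $m$ independent of $\psi$. Koebe's growth theorem gives $|\omega'(z)|\le(4/c)|\psi'(z^m)|$, and so $N_\epsilon(\psi)\le C$.

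Now normalize $\varphi$ to fix $0$ and $1$, let $\mu$ be its Beltrami coefficient, and fix $\lambda_0\in(\frac{K-1}{K+1},1)$. For $\lambda\in D$, let $\varphi_\lambda$ be the quasiconformal map of $\C$ that fixes $0$ and $1$ and has coefficient $\lambda\mu/\lambda_0$. It is conformal in $D$ and holomorphic in $\lambda$ \cite{AIM}, with $\varphi_0=\mathrm{id}$ and $\varphi_{\lambda_0}=\varphi$. By compactness of normalized quasiconformal maps, $\sup_D|\varphi_\lambda|\le C$ and $|\varphi_\lambda'(0)|\approx1$, with constants depending only on $K$. The first paragraph and Koebe's estimate $|\varphi'_\lambda(z)|\ge c(1-|z|)$ give, for $t>2$ and $0<r<1$,
\[
\mathcal I(\lambda):=\frac1{2\pi}\int_0^{2\pi}|\varphi_\lambda'(r\e^{\I\theta})|^{-t}\,\di\theta\le C(1-r)^{1-t-\epsilon}=:\e^M.
\]
Put $\nu(\theta)=|\varphi'(r\e^{\I\theta})|^{-t}/\mathcal I(\lambda_0)$ and
\[
U(\lambda)=\frac1{2\pi}\int_0^{2\pi}\nu(\theta)\log\frac{|\varphi_\lambda'(r\e^{\I\theta})|^{-t}}{\nu(\theta)}\,\di\theta.
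\]
The function $U$ is harmonic in $D$, and Jensen's inequality gives $U\le\log\mathcal I$, with equality at $\lambda_0$. In particular, $U\le M$ and $U(0)\le0$. By Harnack's inequality, $M-U(\lambda_0)\ge\beta M$, where $\beta=(1-\lambda_0)/(1+\lambda_0)$. Thus
\[
\mathcal I(\lambda_0)\le C(1-r)^{-(1-\beta)(t-1+\epsilon)},
\]
which is integrable in $r$ if $t-2$ and $\epsilon$ are small.
\end{proof}

\begin{lemma}\label{lem:constant}
Let $\Omega$ be a chord-arc domain and $\gamma$ a constant matrix with $aI\le\gamma\le bI$. There is $s>4$ such that
\[
\|\nabla h\|_{s,2B}\le Cr^{2/s-1}\|\nabla h\|_{2,3B},\qquad h\in X(3B),
\]
for all disks $B$ of sufficiently small radius $r$. All constants depend only on $\Omega$, $a$ and $b$.
\end{lemma}

\begin{proof}
A linear change of variables, with bi-Lipschitz constant controlled by $a$ and $b$, reduces the claim to $\gamma=I$. The estimate is then classical for interior disks. By the covering in Remark~\ref{rem:cover}, it suffices to treat a small disk $B=B(x,r)$ centered on a boundary component $\Gamma$, with $B$ and $AB$ in place of $2B$ and $3B$. After a M\"obius transformation that is bi-Lipschitz near $\overline\Omega$, we may assume that $\Gamma$ is the outer component.

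Let $\Phi$ map $D$ conformally onto the interior of $\Gamma$. As $\Gamma$ is a quasicircle, $\Phi$ extends to a quasiconformal, hence quasisymmetric, map of $\C$, with constants controlled by the chord-arc constant \cite{AIM}. Put $\zeta=\Phi^{-1}(x)$, $\rho=\max_{\overline B}|\Phi^{-1}-\zeta|$ and $z_0=(1-\rho)\zeta$. Quasisymmetry and Koebe's theorem give, for a fixed $A$,
\[
B\subset\Phi(B(\zeta,\rho)),\qquad\Phi(B(\zeta,2\rho))\subset AB,\qquad\rho|\Phi'(z_0)|\approx r.
\]
If $h\in X(AB)$, then $h\circ\Phi$ is harmonic in $D\cap B(\zeta,2\rho)$ with zero Neumann data on the unit circle. Reflection and conformal invariance of the Dirichlet integral yield
\begin{equation}\label{eq:reflect}
|\nabla(h\circ\Phi)|\le C\rho^{-1}\|\nabla h\|_{2,AB}\qquad\text{in }D\cap B(\zeta,\rho).
\end{equation}

Let $\tau(z)=(z+z_0)/(1+\bar z_0z)$. The map $\varphi=(\Phi\circ\tau-\Phi(1/\bar z_0))^{-1}$, where the exponent denotes the reciprocal, is quasiconformal, fixes $\infty$, and is conformal in $D$. On the set $\tau^{-1}(D\cap B(\zeta,2\rho))$, which contains $0$, we have $|\tau'|\approx\rho$ and, by quasisymmetry, $|\Phi\circ\tau-\Phi(1/\bar z_0)|\approx r$. Lemma~\ref{lem:quasidisk} therefore gives
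\[
\int_{D\cap B(\zeta,\rho)}|\Phi'|^{-t}\,\di x\le C\rho^2|\Phi'(z_0)|^{-t}\le C\rho^{2+t}r^{-t}.
\]
With $s=2+t>4$, this and \eqref{eq:reflect} show that
\[
\int_{\Omega\cap B}|\nabla h|^s\,\di x\le\int_{D\cap B(\zeta,\rho)}|\nabla(h\circ\Phi)|^s|\Phi'|^{-t}\,\di x\le Cr^{2-s}\|\nabla h\|_{2,AB}^s.\qedhere
\]
\end{proof}

To pass to $\mathrm{VMO}$, we use the perturbation method of Caffarelli and Peral \cite{CP} in the following special case of \cite[Theorem~4.2.3]{Shen}. Write $[G]_{s,B}=(|B|^{-1}\int_B|G|^s\,\di x)^{1/s}$.

\begin{theorem}[Shen]\label{thm:shen}
Let $s>4$ and $N>1$. There are $\vartheta,C>0$, depending only on $s$ and $N$, with the following property. Let $B_0$ be a disk and $G\in L^2(4B_0)$. Suppose that for every disk $B\subset2B_0$ with $|B|\le|B_0|/4$ there are functions $G_B$ and $R_B$ such that $|G|\le|G_B|+|R_B|$ on $2B$ and
\[
[R_B]_{s,2B}\le N[G]_{2,4B},\qquad[G_B]_{2,2B}\le\vartheta[G]_{2,4B}.
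\]
Then $[G]_{4,B_0}\le C[G]_{2,4B_0}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:examples}{\rm(a)}]
Interior balls are covered by \eqref{eq:interior}. Let $B_0$ be a small boundary ball, $h\in X(4B_0)$ and $G=1_\Omega|\nabla h|$. For $B$ as in Theorem~\ref{thm:shen} we have $4B\subset4B_0$. Caccioppoli's inequality, \eqref{eq:SP} and Gehring's lemma give the usual Meyers estimate $[G]_{s_0,3B}\le C[G]_{2,4B}$ for some $s_0>2$.

Let $\gamma_B$ be the mean of $\gamma$ over $3B$, and let $w\in H(3B)$ solve
\[
\int_\Omega\gamma_B\nabla w\cdot\overline{\nabla\phi}\,\di x=\int_{\Omega\cap3B}(\gamma_B-\gamma)\nabla h\cdot\overline{\nabla\phi}\,\di x\qquad\forall\phi\in H(3B).
\]
With $1/s_1=1/2-1/s_0$, the function $G_B=1_\Omega|\nabla w|$ satisfies
\[
[G_B]_{2,3B}\le C[\gamma-\gamma_B]_{s_1,3B}\,[G]_{2,4B}.
\]
Since $h-w$ is a local solution for $\gamma_B$ in $3B$, Lemma~\ref{lem:constant} shows that $R_B=1_\Omega|\nabla(h-w)|$ satisfies $[R_B]_{s,2B}\le N[G]_{2,4B}$ with fixed $s>4$ and $N$. As $\gamma$ is bounded and in $\mathrm{VMO}$, the factor $[\gamma-\gamma_B]_{s_1,3B}$ tends uniformly to zero with the radius of $B_0$. Theorem~\ref{thm:shen} thus applies to all sufficiently small $B_0$. Condition \eqref{eq:R} follows from Remark~\ref{rem:cover}, and (i) from Proposition~\ref{prop:schatten}.
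\end{proof}

\begin{remark}
A single inward cusp destroys the conclusion, even for $\gamma=I$. Let $\Omega=\Phi(D)$ be the cardioid given by $\Phi(z)=(1+z)^2$. Take a harmonic $U\in C^\infty(\overline D)$ whose Neumann data vanish near $-1$ and which has $\nabla U(-1)\ne0$. Then $u=U\circ\Phi^{-1}$ has bounded Neumann data, but $\int_\Omega|\nabla u|^4\,\di x=\int_D|\nabla U|^4|\Phi'|^{-2}\,\di x=\infty$.
\end{remark}

The corollary follows from the energy identity behind the monotonicity inequalities of EIT; cf.\ \cite{KSS}.

\begin{proof}[Proof of Corollary~\ref{cor:error}]
Put $\gamma_1=\gamma+\eta I$ and $\mathcal R=\Lambda(\gamma_1)-\Lambda(\gamma)-F\eta$. Write the potential for $\gamma_1$ and $f$ as $u_f+w$. Then
\[
\int_\Omega\gamma_1\nabla w\cdot\overline{\nabla\phi}\,\di x=-\int_\Omega\eta\nabla u_f\cdot\overline{\nabla\phi}\,\di x\qquad\forall\phi\in H^1(\Omega),
\]
and $\langle w,f\rangle=\int_\Omega\gamma_1\nabla w\cdot\overline{\nabla(u_f+w)}\,\di x$. Taking first $\phi=u_f$ and then $\phi=w$, we get
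\[
\langle\mathcal Rf,f\rangle=\int_\Omega\gamma_1\nabla w\cdot\overline{\nabla w}\,\di x\le a_0^{-1}\int_\Omega\eta^2|\nabla u_f|^2\,\di x.
\]
Hence $0\le\mathcal R\le-a_0^{-1}F(\eta^2)$. By the min-max principle and (i),
\[
\|\mathcal R\|_{\mathscr L_{\rm HS}}\le a_0^{-1}\|F(\eta^2)\|_{\mathscr L_{\rm HS}}\le a_0^{-1}\|F\|\,\|\eta\|_{L^4(\Omega)}^2.\qedhere
\]
\end{proof}

\end{document}
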